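\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}

\title{A short proof of Erd\H{o}s-Hajnal for the five-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved the Erd\H{o}s-Hajnal conjecture for the cycle of length five,
using R\"odl's theorem and a lemma about combs in bipartite graphs. We give a short proof that assumes neither
result. It also gives an explicit exponent: every $n$-vertex graph with no induced cycle of length five has a
clique or stable set with at least $n^{1/10}$ vertices.
\end{abstract}

\section{Introduction}

Let $\alpha(G)$ and $\omega(G)$ be the maximum sizes of a stable set and of a clique in a graph $G$, and let $|G|$
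be its number of vertices. In general, the larger of $\alpha(G),\omega(G)$ need only be logarithmic in
$|G|$~\cite{E}. Erd\H{o}s and Hajnal~\cite{EH0,EH} proposed that forbidding one induced subgraph is enough to make
it polynomial. Call $G$ {\em $H$-free} if it has no induced subgraph isomorphic to $H$.

\begin{thm}\label{conj}
{\bf Conjecture: }To each graph $H$ there corresponds $\tau>0$ such that
$\max(\alpha(G),\omega(G))\ge |G|^\tau$ whenever $G$ is $H$-free.
\end{thm}

The five-cycle $C_5$ was for a long time one of the smallest open cases. After a partial result of Chudnovsky, Fox,
Scott, Seymour and Spirkl~\cite{CFSSS}, it was settled by Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}:

\begin{thm}\label{old}
Conjecture \ref{conj} holds for $H=C_5$.
\end{thm}

The conjecture has since been proved for the five-vertex path~\cite{NSS}, and recently for all
paths~\cite{HZZ,N}; but as far as we know, the argument of~\cite{CSSS} has remained the simplest proof of \ref{old}.
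We will give a simpler one, which shows the following.

\begin{thm}\label{main}
If $G$ is $C_5$-free then $|G|\le(\alpha(G)\omega(G))^5$, and consequently
$$\max(\alpha(G),\omega(G))\ge |G|^{1/10}.$$
\end{thm}

The proof in~\cite{CSSS} has three main ingredients. R\"odl's theorem~\cite{R} provides an induced subgraph of
linear size that is very sparse or very dense. A lemma about bipartite graphs, strengthening work of
Tomon~\cite{T} and of Pach and Tomon~\cite{PT}, finds structures called combs, by a greedy selection and a pruning
at each of a sequence of degree scales. Finally, a decomposition of the sparse subgraph is used to locate a comb
in the right position.

Several ideas of that proof are kept here. We too study a minimal counterexample to a bound in terms of
$\alpha(G)\omega(G)$; we find five-cycles in the same way; and our last step, which takes a stable set among the
neighbours of a vertex of maximum degree and deletes its neighbourhood, is adapted from \cite[3.1]{CSSS}. The idea
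of playing the number of pairwise anticomplete sets against their size is from~\cite{T,PT}.

There are two new steps. First, the bipartite lemma is replaced by an ordering of a stable set, obtained by
repeatedly removing the vertex with fewest private neighbours. (This is analogous to the smallest-last ordering
used in graph colouring~\cite{MB}.) Second, the same ordering, applied in the graph and in its complement, shows that
every vertex of a minimal counterexample has small degree in one of the two. This makes R\"odl's theorem
unnecessary, and is the reason we obtain a reasonable exponent.

We construct the ordering in section 2, bound the degrees in section 3, and prove \ref{main} in section 4.
No outside results are used. Section 5 is not needed for \ref{main}; it shows that the ordering also proves the
bipartite lemma of~\cite{CSSS}, with a better constant. We do not consider the results of~\cite{CSSS} on other
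excluded subgraphs.

Graphs are finite and simple, and $\overline{G}$ is the complement of $G$. We write $N(v)$ for the set of neighbours
of $v$, and $M(v)$ for the set of vertices different from and nonadjacent to $v$. For $X\subseteq V(G)$, the subgraph
induced on $X$ is $G[X]$, and $\alpha(X)$ means $\alpha(G[X])$. Two sets of vertices are {\em anticomplete} if they
are disjoint and no edge joins them. We will use the values
$$\sum_{t\ge2}t^{-5}=0.0369\ldots<\frac{3}{80},\qquad \sum_{t\ge2}t^{-4}=0.0823\ldots<\frac{1}{10}.$$

\section{A lemma about private neighbours}

Let us call $G$ {\em critical} if it is a counterexample to \ref{main} with as few vertices as possible. Since
$C_5$ is self-complementary, the complement of a critical graph is critical. A critical graph has at least two
vertices, so $\alpha(G)\omega(G)\ge 2$, and therefore $|G|>32$ and $|G|>2\alpha(G)$.
For $X\subseteq V(G)$, put $\mu(X)=|X|/|G|$. The following observation is from~\cite{CSSS}.

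\begin{thm}\label{stable}
If $G$ is critical, then $\alpha(X)\ge\mu(X)^{1/5}\alpha(G)$ for all $X\subseteq V(G)$.
\end{thm}
\Proof
This is clear if $X=V(G)$. Otherwise $|X|\le(\alpha(X)\omega(G))^5$ by the minimality of $G$, while
$|G|>(\alpha(G)\omega(G))^5$, and we divide the first inequality by the second. This proves \ref{stable}.~\bbox

Next we construct the ordering.

\begin{thm}\label{order}
Let $G$ be critical, let $v\in V(G)$, and let $S\subseteq N(v)$ be stable. Then $S$ can be ordered as
$a_1,\ldots,a_s$ so that $\mu(P_t)\le t^{-5}$ for $1\le t\le s$, where $P_t$ is the set of vertices in $M(v)$ that are
adjacent to $a_t$ and to none of $a_1,\ldots,a_{t-1}$.
\end{thm}
\Proof
We choose $a_s,a_{s-1},\ldots,a_1$ in turn. Let $T$ be the set of vertices of $S$ not yet chosen, and let $t=|T|$.
For $a\in T$, let $Q_a$ be the set of {\em private neighbours} of $a$, that is, the vertices in $M(v)$ whose only
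neighbour in $T$ is $a$. These $t$ sets are pairwise anticomplete: for if $a\ne a'$, and $b\in Q_a$ is adjacent to
$b'\in Q_{a'}$, then $v,a,b,b',a'$ are the vertices of an induced five-cycle, in order. By \ref{stable},
$$\alpha(G)\ge\sum_{a\in T}\alpha(Q_a)\ge\alpha(G)\sum_{a\in T}\mu(Q_a)^{1/5},$$
and so $\mu(Q_a)\le t^{-5}$ for some $a\in T$. Let $a_t=a$. However the rest of $T$ is ordered, we will have
$P_t=Q_a$. This proves \ref{order}.~\bbox

\section{Degrees in a critical graph}

The sets $P_2,P_3,\ldots$ in \ref{order} are small in total, so $a_1$ is adjacent to nearly everything in $M(v)$ that
has a neighbour in $S$. We will deduce that there are few non-edges between $N(v)$ and $M(v)$. By symmetry there are
also few edges, and so one of these two sets must be small.

\begin{thm}\label{degrees}
Let $G$ be critical, with $n$ vertices. Then every vertex has degree at most $n/8$ in one of $G,\overline{G}$.
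\end{thm}
\Proof
Let $v\in V(G)$, let $A=N(v)$ and $B=M(v)$, and let $\theta=1/32+3/80$.
\\
\\
(1) {\em At most $n/32$ vertices in $A$ have more than $\theta n$ non-neighbours in $B$.}
\\
\\
Suppose not. By \ref{stable}, there is a stable set $S$ of such vertices with $|S|\ge\alpha(G)/2$.
Let $R$ be the set of vertices in $B$ with no neighbour in $S$. Then $\alpha(R)\le\alpha(G)-|S|\le\alpha(G)/2$, and so
$\mu(R)\le1/32$, by \ref{stable} again. Order $S$ as in \ref{order}. Every non-neighbour of $a_1$ in $B$ belongs to
$R\cup P_2\cup\cdots\cup P_s$, and
$$\mu(R\cup P_2\cup\cdots\cup P_s)\le\frac{1}{32}+\sum_{t\ge2}t^{-5}<\theta,$$
contrary to the choice of $S$. This proves (1).

\bigskip

By (1), there are at most $n|B|/32+\theta n|A|$ non-edges between $A$ and $B$. The same argument in $\overline{G}$,
where the roles of $A$ and $B$ are exchanged, shows that $G$ has at most $n|A|/32+\theta n|B|$ edges between them.
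Since $1/32+\theta=1/10$, adding gives
$$|A||B|\le \frac{n(|A|+|B|)}{10}<\frac{n^2}{10}.$$
But $|A|+|B|=n-1$ and $n>32$; so if $|A|,|B|>n/8$, then
$$|A||B|\ge\frac n8\left(\frac{7n}{8}-1\right)>\frac n8\cdot\frac{4n}{5}=\frac{n^2}{10},$$
a contradiction. This proves \ref{degrees}.~\bbox

\section{Excluding $C_5$}

It remains to find a stable set of size more than $\alpha(G)$ among the vertices of small degree. This will prove
\ref{main}, which we restate:

\begin{thm}\label{main2}
If $G$ is $C_5$-free then $|G|\le(\alpha(G)\omega(G))^5$.
\end{thm}
\Proof
Suppose not, and let $G$ be critical, with $n$ vertices. Let $L$ be the set of vertices of degree at most $n/8$.
By \ref{degrees}, passing to the complement if necessary, we may assume that $\mu(L)\ge1/2$. Hence we can choose a
minimal nonempty set $X\subseteq L$ with
$$\alpha(X)\le2\mu(X)\alpha(G),$$
because $L$ itself satisfies this inequality. Since $n>2\alpha(G)$, it follows that $\alpha(X)<|X|$, and so $G[X]$
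has an edge. Let $v$ be a vertex of maximum degree in $G[X]$, and let this degree be $xn$; thus $0<x\le1/8$.
By \ref{stable}, there is a stable set $S\subseteq N(v)\cap X$ with $|S|\ge x^{1/5}\alpha(G)$.
Let $Y$ be the set of vertices in $X$ that belong to $S$ or have a neighbour in $S$.
\\
\\
(1) {\em $\mu(Y)<x^{1/5}/2$.}
\\
\\
Order $S$ as in \ref{order}. Since $v\in N(a_1)$, the set $Y$ is covered by
$N(v),N(a_1),P_2,\ldots,P_s$. Each of these is included in the neighbourhood of a vertex of $X$, and so contains at
most $xn$ vertices of $X$. Thus $\mu(P_t\cap X)\le\min(x,t^{-5})\le x^{1/5}t^{-4}$. Also $x^{4/5}<1/5$, because
$x\le 1/8$ and $8^4>5^5$. Consequently
$$\mu(Y)\le2x+x^{1/5}\sum_{t\ge2}t^{-4}<\left(\frac25+\frac1{10}\right)x^{1/5}=\frac{x^{1/5}}{2}.$$
This proves (1).

\bigskip

By (1), $|S|>2\mu(Y)\alpha(G)$. Since $Y\ne\emptyset$, the minimality of $X$ gives
$\alpha(X\setminus Y)\ge2\mu(X\setminus Y)\alpha(G)$ (trivially so if $Y=X$). But $S$ is anticomplete to
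$X\setminus Y$, and therefore
$$\alpha(X)\ge|S|+\alpha(X\setminus Y)>2\mu(X)\alpha(G),$$
contrary to the choice of $X$. This proves \ref{main2}.~\bbox

\section{Combs}

The bipartite lemma \cite[2.1]{CSSS} has had other applications, for instance in~\cite{NSS,N}, so we record that
it too follows from the method of \ref{order}. Let $G$ have a bipartition $(A,B)$. A {\em $(t,k)$-comb} in $(A,B)$
consists of distinct vertices $a_1,\ldots,a_t\in A$ and pairwise disjoint sets $B_1,\ldots,B_t\subseteq B$, each of
size at least $k$, such that a vertex of $B_j$ is adjacent to $a_i$ exactly when $i=j$. In~\cite{CSSS}, the result
below is proved with $3^{d+1}/(3/2-(3/2)^d)$ in place of $1/(1-d)$. When $d=1/2$, the constant drops from about
$19$ to $2$.

\begin{thm}\label{comb}
Let $\Gamma,\Delta>0$ and $0<d<1$. Let $G$ have a bipartition $(A,B)$, where no vertex of $B$ is isolated and all
vertices of $A$ have degree at most $\Delta$. If there is no integer $t\ge1$ for which $(A,B)$ has a
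$(t,\Gamma t^{-1/d})$-comb, then $|B|\le\Gamma^d\Delta^{1-d}/(1-d)$.
\end{thm}
\Proof
Remove the vertices of $A$ one at a time. When $t$ of them remain, one has fewer than $\Gamma t^{-1/d}$ neighbours
that are adjacent to no other remaining vertex, since otherwise there is a $(t,\Gamma t^{-1/d})$-comb. Remove that
vertex, and let $P_t$ be the set of those neighbours. Every vertex of $B$ lies in $P_t$ for the step $t$ at which its
last neighbour is removed. Hence
$$|B|\le\sum_{t\ge1}\min(\Delta,\Gamma t^{-1/d})\le\int_0^\infty\min(\Delta,\Gamma u^{-1/d})\,du
=\frac{\Gamma^d\Delta^{1-d}}{1-d}.$$
This proves \ref{comb}.~\bbox

\end{document}
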